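\documentclass[11pt]{amsart}
\usepackage{a4wide,amssymb,mathtools}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\M}{\mathcal M}
\newcommand{\inc}{\mathsf{inc}}
\newcommand{\dec}{\mathsf{dec}}
\newcommand{\zero}{\mathsf{zero}}
\newcommand{\wait}{\mathsf{wait}}
\newcommand{\fin}{\mathsf{end}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\cost}{cost}

\begin{document}

\title[Expansiveness is undecidable for nilpotent groups]{No effective Wiener Lemma for nilpotent groups:\\
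Undecidability of invertibility and of expansiveness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether an element $f$ of the integer group ring of the unitriangular group $\UT(5,\Z)$ is invertible in $\ell^1$. Equivalently, it is undecidable whether the principal algebraic action defined by $f$ is expansive. This already happens in a torsion-free nilpotent group of class $3$ and Hirsch length $9$.

The proof assigns to each two-counter machine an element which is invertible precisely when the machine halts. Its analytic core is a small divisor estimate which is uniform in the machine. As applications, we answer a question of Fritz, Netzer and Thom on residually finite-dimensional groups, and we show that membership in the spectrum is undecidable for finite-range operators on $\ell^2(\Z^3)$ with quadratic phases. The case of the discrete Heisenberg group remains open.
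\end{abstract}

\maketitle

\section{Motivation}

Let $\Gamma$ be a countable discrete group and let $f\in\Z[\Gamma]$. This article asks whether one can tell, in finitely many steps, if $f$ has an inverse in the convolution algebra $\ell^1(\Gamma,\C)$.

The question comes from algebraic dynamics. Put $\T=\R/\Z$. The \emph{principal action} $\alpha_f$ is the left shift-action of $\Gamma$ on the compact group
\[
X_f=\Bigl\{x\in\T^\Gamma:\sum\nolimits_{\gamma}f_\gamma x_{\gamma'\gamma}=0\text{ for all }\gamma'\in\Gamma\Bigr\}.
\]
It is \emph{expansive} if some neighbourhood of $0$ contains no orbit other than $\{0\}$. By a theorem of Deninger and Schmidt \cite{DS}, this happens exactly when $f$ is invertible in $\ell^1(\Gamma,\C)$.

For $\Gamma=\Z^d$, Wiener's Lemma reduces the matter to the absence of zeros of a Laurent polynomial on a torus, which Tarski's algorithm decides. Lind and Schmidt asked for an effective characterisation of expansiveness when $\Gamma$ is not abelian (\cite{LS}, cf.\ \cite[Section 2]{GSV1}). Nilpotent groups are the natural first case, and G\"oll, Schmidt and Verbitskiy \cite{GSV2} proved Wiener Lemmas for them with the aim of obtaining a verifiable criterion. Each of their criteria involves infinitely many conditions.

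We show that this is unavoidable. For the group $\UT(5,\Z)$ of unitriangular integer $5\times5$ matrices, deciding expansiveness is as hard as the halting problem. Our method does not reach $\UT(4,\Z)$ or the Heisenberg group $\UT(3,\Z)$, which is the main example in \cite{LS,GSV2}.

\subsection{Outline of the article}
Section \ref{s:review} reviews earlier work and states the results we quote. In Section \ref{s:group} we turn a counter machine into a weighted walk on $\Z^3$, driven by a subgroup $\Delta\subset\UT(5,\Z)$, and state the main result, Theorem \ref{t:main}. The walk loses weight everywhere except at the origin. It can pause at the origin for ever, and the only other way of returning there with non-zero weight is a halting computation.

We give computations a negative sign, so that a halting computation cancels a tiny part of the weight of pausing. Section \ref{s:divisors} shows that this opens a spectral gap, however long the computation is. The difficulty is that the rate of loss is quasi-periodic, and hence arbitrarily small at infinitely many other sites. Section \ref{s:proof} completes the proof. Section \ref{s:applications} treats other groups and lattice operators, and Section \ref{s:examples} contains examples and open problems.

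\section{Invertibility and decision problems in group algebras: A review}\label{s:review}

\subsection{Criteria for invertibility}

\begin{theorem}\label{t:criteria}
Let $\Gamma$ be a countable nilpotent group and $f\in\Z[\Gamma]$. The following are equivalent.
\begin{enumerate}
\item $\alpha_f$ is expansive;
\item $f$ is invertible in $\ell^1(\Gamma,\C)$;
\item $f$ is invertible in $C^*(\Gamma)$;
\item convolution by $f$ is invertible on $\ell^2(\Gamma,\C)$;
\item $\pi(f)$ is injective for every irreducible unitary representation $\pi$ of $\Gamma$.
\end{enumerate}
\end{theorem}

The equivalence of (1) and (2) holds for all countable groups \cite[Theorem 3.2]{DS}. Condition (5) is due to Einsiedler and Rindler \cite[Theorem 8.2]{ER}, with a proof in \cite[Section 2]{GSV1}. Condition (3) rests on the symmetry of $\ell^1(\Gamma,\C)$ \cite{Hu} (cf.\ \cite[Section 2]{GSV2}), and (4) on amenability.

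Invertibility always has a finite certificate: it holds if and only if
\begin{equation}\label{e:certificate}
\|vf-1\|_1<1\quad\text{and}\quad\|fv-1\|_1<1\quad\text{for some }v\in\Q[\Gamma].
\end{equation}
This is a variant of H.~Li's criterion in terms of lopsided elements \cite[Section 2]{GSV1}. So for a finitely generated group with solvable word problem the expansive $f$ form a recursively enumerable set.

\subsection{Decision problems}
Fritz, Netzer and Thom \cite{FNT} proved that the $C^*$-norm can be computed to any precision for finitely presented groups which are amenable with solvable word problem, or residually finite-dimensional. They also showed that invertibility in the universal $C^*$-algebra of a free group is decidable, and left open whether this extends to all residually finite-dimensional groups.

Grabowski \cite{Gr} proved that the zero-divisor problem is undecidable for a direct power of the lamplighter group, and proposed the corresponding problem for spectral gaps. Positivity is undecidable for products of two non-abelian free groups \cite{MSZ}. All these groups have exponential growth. For large nilpotent groups, Hilbert's tenth problem gives undecidability of some combinatorial questions, such as the knapsack problem \cite{KLZ} and congruences between cogrowth sequences \cite{PS}. We know of no earlier undecidability result for invertibility in a nilpotent group.

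Two ideas in our proof are borrowed. Replacing a zero test by an addition to an error counter is a device from the theory of Petri nets with extended arcs (cf.\ \cite{DFS}). Counting small divisors scale by scale goes back to Siegel \cite{Si} and Bryuno \cite{Br}.

\subsection{Counter machines and two further tools}

\begin{definition}
A \emph{counter machine} $\M$ is a finite directed graph with a start vertex and a different stop vertex. No edge leaves the stop vertex. From each other vertex there leave, for some $i\in\{1,2\}$, either one edge labelled $\inc_i$, or two edges labelled $\dec_i$ and $\zero_i$.

A \emph{run} is a path from start to stop, identified with its word of labels. It is executed on two counters $m_1,m_2$, both initially $0$: the letter $\inc_i$ adds $1$ to $m_i$, $\dec_i$ subtracts $1$, and $\zero_i$ changes nothing. The run is \emph{correct} if $\dec_i$ occurs only when $m_i>0$, and $\zero_i$ only when $m_i=0$. Otherwise it is \emph{faulty}. The machine \emph{halts} if it has a correct run.
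\end{definition}

There is at most one correct run, and there are at most $2^\ell$ runs of length $\ell$. By appending two loops which empty the counters, we may and do assume that a correct run ends with $m_1=m_2=0$.

\begin{theorem}[{\cite[Section 14.1]{Mi}}]\label{t:minsky}
The set of halting counter machines is a complete recursively enumerable set. In particular it is undecidable.
\end{theorem}

For $t\in\T$ we write $\|t\|$ for the distance from $t$ to $0$. Baker's theorem on linear forms in logarithms has the following well-known consequence.

\begin{theorem}[{\cite[Theorem 3.1]{Ba}}]\label{t:baker}
If $\theta$ is irrational and $e^{2\pi i\theta}$ is algebraic, then there is a constant $C$ such that $\|k\theta\|\ge(k+1)^{-C}$ for all integers $k\ge1$.
\end{theorem}

\begin{theorem}[\cite{Ha}]\label{t:hall}
If $\Gamma$ is a finitely generated nilpotent group, then the ring $\Q[\Gamma]$ is left Noetherian.
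\end{theorem}

\section{The group $\Delta$, counter machines and the main theorem}\label{s:group}

\subsection{The group and its kernels}
Let $\Delta\subset\UT(5,\Z)$ be the subgroup of matrices whose $(2,3)$-entry vanishes. We name its nine elementary matrices according to the position of their off-diagonal entry $1$:
\[
\begin{pmatrix}
1&y_1&y_2&y_3&z\\
&1&0&s_1&x_1\\
&&1&s_2&x_2\\
&&&1&x_3\\
&&&&1
\end{pmatrix}.
\]
The group $\Delta$ has class $3$ and Hirsch length $9$. The element $z$ is central, and
\[
y_3=[y_1,s_1],\qquad x_i=[s_i,x_3]\quad(i=1,2),\qquad z=[y_1,x_1],
\]
so $\Delta$ has five generators. We have $\Delta=A\rtimes G$, where $A=\langle z,x_1,x_2,x_3\rangle\cong\Z^4$ and $G=\langle y_1,y_2,y_3,s_1,s_2\rangle$.

Let $\chi=e^{2\pi i\theta}$ be either of the roots $(3\pm4i)/5$ of $5X^2-6X+5$. It is not an algebraic integer, so $\theta$ is irrational. By Theorem \ref{t:baker} there is an integer $d\ge1$, the same for both roots, such that
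\begin{equation}\label{e:dioph}
\|k\theta\|\ge4N^{-d}\quad\text{for all real }N\ge2\text{ and all integers }1\le k\le N.
\end{equation}

View $G$ as a group of $4\times4$ matrices. It acts on the right on \emph{states} $m\in\Z^3$ and on \emph{sites} $\omega\in\T^3$ by $(1,m\cdot g)=(1,m)g$ and $(\theta,\omega\cdot g)=(\theta,\omega)g$. With the standard basis vectors $e_i$,
\[
m\cdot y_i=m+e_i,\quad m\cdot s_i=m+m_ie_3,\qquad
\omega\cdot y_i=\omega+\theta e_i,\quad\omega\cdot s_i=\omega+\omega_ie_3 .
\]
In particular $(\theta m)\cdot g=\theta(m\cdot g)$.

For $\phi\in\ell^1(A,\C)$, let $\phi(\omega)$ be the result of substituting $\chi$ for $z$ and $e^{2\pi i\omega_j}$ for $x_j$. Then $(g\phi g^{-1})(\omega)=\phi(\omega\cdot g)$. Every $h\in\ell^1(\Delta,\C)$ has a unique expansion $h=\sum_{g\in G}h_gg$ with $h_g\in\ell^1(A,\C)$. We call $h(\omega,g)\coloneqq h_g(\omega)$ the \emph{kernel} of $h$. Kernels compose by the rule
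\begin{equation}\label{e:compose}
(hh')(\omega,g)=\sum_{g_1g_2=g}h(\omega,g_1)\,h'(\omega\cdot g_1,g_2).
\end{equation}
If $\pi$ is a unitary representation of $\Delta$ with $\pi(z)=\chi$, the spectral theorem gives
\begin{equation}\label{e:norm}
\|\pi(h)\|\le\sum_{g\in G}\,\sup_{\omega}|h(\omega,g)|.
\end{equation}
One such representation acts on $\ell^2(\Z^3)$ by
\begin{equation}\label{e:pi0}
(\pi_0(h)u)(m)=\sum_{g\in G}h(\theta m,g)\,u(m\cdot g).
\end{equation}

\subsection{Encoding a machine}
Put
\[
w_i=\tfrac1{24}(2-x_i-x_i^{-1})\quad(i=1,2,3),\qquad W=w_1+w_2+w_3 .
\]
Then $\|w_i\|_1=1/6$, $\|1-W\|_1=1$, and
\begin{equation}\label{e:W}
\tfrac23\|\omega_i\|^2\le w_i(\omega)=\tfrac16\sin^2(\pi\omega_i)\le W(\omega)\le\tfrac12 .
\end{equation}
Fix a machine $\M$ and a number $0<\eps\le1/36$. Each of the following \emph{steps} $\mathsf a$, with $i=1,2$, has a weight $c_{\mathsf a}\in\R[A]$ and a group element $g_{\mathsf a}\in G$:
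\[
\begin{array}{c|ccccc}
\mathsf a&\inc_i&\dec_i&\zero_i&\wait_i&\fin\\ \hline
c_{\mathsf a}&\eps&\eps w_i&\eps&(1-W)/3&(1-W)/3\\
g_{\mathsf a}&y_i&y_i^{-1}&s_i&s_i&1
\end{array}
\]
For a word $v=\mathsf a_1\cdots\mathsf a_\ell$ of length $|v|=\ell$, define $c_v\in\R[A]$ and $g_v\in G$ by
\[
c_vg_v=c_{\mathsf a_1}g_{\mathsf a_1}\cdots c_{\mathsf a_\ell}g_{\mathsf a_\ell},\qquad g_v=g_{\mathsf a_1}\cdots g_{\mathsf a_\ell}.
\]
When $v$ is \emph{read from} $\omega$, an initial segment $u$ of $v$ leads to the state $m=0\cdot g_u$ and to the site $\omega\cdot g_u$, where the next step is made. The number $c_v(\omega)\ge0$ is the product of the weights of the steps, each evaluated at the site where it is made. If $u$ contains $I_i$ steps with group element $s_i$, then by induction
\begin{equation}\label{e:site}
\omega\cdot g_u=(\omega_1+m_1\theta,\ \omega_2+m_2\theta,\ \omega_3+m_3\theta+I_1\omega_1+I_2\omega_2).
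\end{equation}

A \emph{pause} is a possibly empty word in $\wait_1,\wait_2$, followed by one letter $\fin$. There are $2^{\ell-1}$ pauses of length $\ell$, so $\sum_{v\text{ pause}}3^{-|v|}=1$. We define elements of $\ell^1(\Delta,\C)$ by the absolutely convergent series
\begin{equation}\label{e:Q}
J=\sum_{v\text{ pause}}c_vg_v,\qquad K=\sum_{v\text{ run of }\M}c_vg_v,\qquad Q=J-K.
\end{equation}
The coordinates $m_1,m_2$ of the state are the counters of the machine. The coordinate $m_3$ records wrong zero tests.

\begin{lemma}\label{l:error}
\begin{enumerate}
\item Let $v$ be a word which begins with a faulty run, and suppose that no step $\dec_i$ of $v$ is made in a state with $m_i=0$. Then $m_1,m_2\ge0$ throughout, $m_3$ never decreases, and $m_3\ge1$ from the end of the initial run onwards.
\item If $p$ is a correct run with $j_i$ letters $\zero_i$, then $g_p=s_1^{j_1}s_2^{j_2}$ and $c_p(0)>0$.
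\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the counters cannot become negative, and $m_3$ changes only by the addition of $m_1$ or $m_2$. As the initial run is faulty, it makes a step $\zero_i$ in a state with $m_i\ge1$.

In (2) the final state is $0$. So the affine map $g_p$ equals its linear part, which is $s_1^{j_1}s_2^{j_2}$. When $p$ is read from $0$, each step $\dec_i$ is made at a site $\theta m$ with $m_i\ge1$, and there $w_i>0$.
\end{proof}

\subsection{The main theorem}
We shall see that, for small $\eps$, the operators $\pi(1-Q)$ with $\pi(z)=\chi$ are all invertible if and only if $\M$ halts. This leads to the following result, which is proved in Section \ref{s:proof}.

\begin{theorem}\label{t:main}
There is an algorithm which assigns to each counter machine $\M$ a self-adjoint element $f_\M\in\Z[\Delta]$ such that
\[
f_\M\text{ is invertible in }\ell^1(\Delta,\C)\iff\M\text{ halts}.
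\]
If $\Gamma=\Delta$, or $\Gamma=\UT(n,\Z)$ with $n\ge5$, then $\{f\in\Z[\Gamma]:\alpha_f\text{ is expansive}\}$ is a complete recursively enumerable set. In particular, no algorithm decides whether a principal algebraic $\Gamma$-action is expansive.
\end{theorem}

\section{A small divisor estimate}\label{s:divisors}

With $d$ as in \eqref{e:dioph}, put
\[
\kappa=\frac1{(2d+2)(6d+4)},\qquad r_0=(\kappa/2)^{1/\kappa},\qquad\eps_0=r_0/36 .
\]
These constants do not depend on the machine. The goal of this section is the next proposition.

\begin{proposition}\label{p:radius}
Let $0<\eps\le\eps_0$, and let $\pi$ be a unitary representation of $\Delta$ with $\pi(z)=\chi$. Then the spectral radius of $\pi(Q)$ is at most $1$. It is strictly less than $1$ if $\M$ halts.
\end{proposition}

Pausing at a site $\omega$ can amplify weights by a factor of order $1/W(\omega)$. We have to control products of these small divisors.

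\subsection{Returns to a neighbourhood of the origin}
We give each step $\inc_i$, $\dec_i$, $\zero_i$ the \emph{cost} $1$. A step $\wait_i$ or $\fin$ made at the site $\omega$ has cost $W(\omega)$. Let $\cost(\omega,v)$ be the total cost of the word $v$ read from $\omega$. The \emph{test factor} of a step $\dec_i$ is the value of $w_i$ at the site where it is made.

The first lemma says that a return after a faulty run is either expensive or comes with a small test factor.

\begin{lemma}\label{l:return}
Let $0<r\le r_0$, and let $v$ be a word which begins with a faulty run. Suppose that
\[
W(\omega)\le r,\qquad W(\omega\cdot g_v)\le r,\qquad\cost(\omega,v)\le r^{-\kappa}.
\]
Then $v$, read from $\omega$, contains a step with test factor at most $r$.
\end{lemma}

\begin{proof}
If a step $\dec_i$ is made in a state with $m_i=0$, then by \eqref{e:site} its test factor is $w_i(\omega)\le r$. We assume that there is no such step, so that Lemma \ref{l:error}(1) applies, and derive a contradiction.

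Put $L=r^{-\kappa}\ge2$ and $M=L^{2d+2}$, so that $\sqrt r=M^{-3d-2}$. By \eqref{e:W} we have $\|\omega_i\|\le2\sqrt r$ for $i=1,2,3$. Also by \eqref{e:W}, we have $W\ge a^2$ at any site with a coordinate at distance at least $2a$ from $0$.

We first bound $m_3$. Since increments cost $1$, we have $0\le m_1,m_2\le L$ throughout. In a state with $m_i\ge1$, where $i\in\{1,2\}$, the estimate \eqref{e:dioph} gives
\[
\|\omega_i+m_i\theta\|\ge4L^{-d}-2\sqrt r\ge2L^{-d}.
\]
So a step made in such a state costs at least $L^{-2d}$, and there are at most $L^{2d+1}$ of these steps. Only they can change $m_3$, each by at most $L$. Hence $m_3\le M$ throughout.

Now take an initial segment $u$ of $v$ which contains the initial run and has length at most $M^{2d+1}$. Its state satisfies $1\le m_3\le M$. By \eqref{e:site} and \eqref{e:dioph}, the third coordinate of $\omega\cdot g_u$ has distance at least
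\[
4M^{-d}-2\sqrt r\,(1+M^{2d+1})\ge4M^{-d}-4M^{-d-1}\ge2M^{-d}
\]
from $0$. Therefore
\begin{equation}\label{e:far}
W(\omega\cdot g_u)\ge M^{-2d}.
\end{equation}
The steps of the initial run cost $1$. Together with \eqref{e:far}, this shows that each of the first $\lfloor M^{2d+1}\rfloor$ steps of $v$ costs at least $M^{-2d}$. If $v$ had that many steps, its cost would be at least $M-1>L$. So $|v|<M^{2d+1}$, and \eqref{e:far} applies to $u=v$. This contradicts $W(\omega\cdot g_v)\le r<M^{-2d}$.
\end{proof}

A \emph{move} is a pause or a faulty run. For $\eta>0$ we write $W_\eta=\max(W,\eta)$.

\begin{lemma}\label{l:count}
Let $v$ be a concatenation of moves, read from $\omega$. Let $\zeta_1,\dots,\zeta_k$ be the sites at which its runs begin, and let $\tau$ be the product of all its test factors. Then, for $0<\eta<r_0$,
\[
\tau\le\eta^{-1}e^{\cost(\omega,v)/2}\prod_{j=1}^k\frac{W_\eta(\zeta_j)}{r_0}.
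\]
\end{lemma}

\begin{proof}
We may assume that $\tau>0$. For $0<r\le r_0$, let $N(r)$ be the number of $j$ with $W(\zeta_j)\le r$, and let $F(r)$ be the number of steps with test factor at most $r$. Cut $v$ at the beginnings of the $N(r)$ runs just counted. By Lemma \ref{l:return}, each piece between two consecutive cuts costs more than $r^{-\kappa}$ or contains a step counted by $F(r)$. Hence
\[
N(r)\le1+F(r)+r^\kappa\cost(\omega,v).
\]
Integrate this over $[\eta,r_0]$ with respect to $dr/r$. The left side gives at least $\sum_j\log(r_0/W_\eta(\zeta_j))$. Test factors are at most $1$ and $r_0^\kappa/\kappa=1/2$, so the right side gives at most
\[
\log(1/\eta)+\log(1/\tau)+\tfrac12\cost(\omega,v).\qedhere
\]
\end{proof}

\subsection{The spectral radius}

\begin{proof}[Proof of Proposition \ref{p:radius}]
If $\M$ halts, put $t=1$. Otherwise let $t\in(0,1)$ be arbitrary. It suffices to show that $\pi(tQ)$ has spectral radius less than $1$.

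\emph{Step 1: cancellation.} We define a function $b_v\ge0$ on $\T^3$ for each move $v$, in such a way that
\begin{equation}\label{e:dominate}
|tQ(\omega,g)|\le\sum_{v\text{ move},\ g_v=g}b_v(\omega).
\end{equation}
For a faulty run put $b_v=c_v$. If $\M$ does not halt, all runs are faulty, and we put $b_v=tc_v$ for all pauses.

If $\M$ halts, let $p$ be the correct run, and let $j_1,j_2$ be as in Lemma \ref{l:error}(2). The pause $q=\wait_1^{j_1}\wait_2^{j_2}\fin$ satisfies $g_q=g_p$ and $|q|\le2|p|$. Since $(1-W)/3\ge1/6$ at every site,
\[
c_q(\omega)\ge6^{-2|p|}\ge\eps^{|p|}\ge c_p(\omega).
\]
We put $b_q=c_q-c_p$, and $b_v=c_v$ for all other pauses. Then \eqref{e:dominate} holds, because $p$ and $q$ enter \eqref{e:Q} with opposite signs.

\emph{Step 2: the weight of the pauses.} At every site we have $(1-W)e^{W/2}\le e^{-W/2}\le1$. The first step of a pause read from $\omega$ is made at $\omega$, so
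\[
\sum_{v\text{ pause}}c_v(\omega)e^{\cost(\omega,v)/2}\le e^{-W(\omega)/2}\sum_{v\text{ pause}}3^{-|v|}\le1-\tfrac14W(\omega).
\]
With $b_v$ in place of $c_v$, this sum is at most $t(1-W/4)$ if $\M$ does not halt, and at most $1-W/4-c_p$ if $\M$ halts. Both bounds are continuous on $\T^3$ and at most $1-W/4$. Both are less than $1$ everywhere, since $W$ vanishes only at $0$ and $c_p(0)>0$. By compactness there is an $\eta\in(0,r_0)$ such that, for all $\omega$,
\begin{equation}\label{e:pauses}
\sum_{v\text{ pause}}b_v(\omega)e^{\cost(\omega,v)/2}\le1-\tfrac14W_\eta(\omega).
\end{equation}

\emph{Step 3: summing over moves.} Put
\[
\tilde b_v(\omega)=
\begin{cases}
b_v(\omega)e^{\cost(\omega,v)/2}&\text{if $v$ is a pause},\\
(\eps\sqrt e)^{|v|}\,W_\eta(\omega)/r_0&\text{if $v$ is a faulty run}.
\end{cases}
\]
As $\eps\le r_0/36$, we have $\sum_{v\text{ run}}(\eps\sqrt e)^{|v|}\le\sum_{\ell\ge1}(4\eps)^\ell\le r_0/8$. Together with \eqref{e:pauses} this gives
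\begin{equation}\label{e:onemove}
\sum_{v\text{ move}}\tilde b_v(\omega)\le1-\tfrac18W_\eta(\omega)\le1-\eta/8 .
\end{equation}
Let $v_1,\dots,v_n$ be moves, and put $\omega^{(1)}=\omega$ and $\omega^{(j+1)}=\omega^{(j)}\cdot g_{v_j}$. A faulty run $v$ has cost $|v|$, and its weight is $\eps^{|v|}$ times the product of its test factors. So Lemma \ref{l:count} says that
\[
\prod_{j=1}^nb_{v_j}(\omega^{(j)})\le\eta^{-1}\prod_{j=1}^n\tilde b_{v_j}(\omega^{(j)}).
\]
Sum this over $v_n,\dots,v_1$, in that order. By \eqref{e:compose}, \eqref{e:dominate} and \eqref{e:onemove},
\begin{equation}\label{e:rows}
\sum_{g\in G}|(tQ)^n(\omega,g)|\le\eta^{-1}(1-\eta/8)^n\qquad\text{for all }\omega\text{ and }n\ge1.
\end{equation}

\emph{Step 4: operator norms.} Let $|g|$ be the word length on $G$ with respect to the $y_i$ and $s_i$. The weighted norm $\|h\|'=\sum_g\|h_g\|_1(5/4)^{|g|}$ is submultiplicative. We have $|g_v|\le|v|$, and $\|c_v\|_1$ is at most $3^{-|v|}$ for pauses and $\eps^{|v|}$ for runs. Hence $\|Q\|'<\infty$. Choose $R$ with $\|Q\|'(5/4)^{-R}\le1/2$. Then $\sum_{|g|>Rn}\|(Q^n)_g\|_1\le2^{-n}$, and \eqref{e:norm} and \eqref{e:rows} yield
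\[
\|\pi(tQ)^n\|\le\#\{g\in G:|g|\le Rn\}\cdot\eta^{-1}(1-\eta/8)^n+2^{-n}.
\]
The nilpotent group $G$ has polynomial growth, so the right side decays exponentially.
\end{proof}

\section{Undecidability of expansiveness: A proof}\label{s:proof}

\subsection{Machines which do not halt}

\begin{proposition}\label{p:nohalt}
Let $0<\eps\le\eps_0$. If $\M$ does not halt, then $\pi_0(1-Q)$ is not bounded from below.
\end{proposition}

\begin{proof}
Let $\delta_0\in\ell^2(\Z^3)$ be the unit vector at the origin. By \eqref{e:pi0}, the number $\langle\pi_0(Q)^n\delta_0,\delta_0\rangle$ is a sum of terms $\pm c_v(0)$, taken over the concatenations $v$ of $n$ pauses and runs with $0\cdot g_v=0$.

Suppose that such a $v$ contains a run, necessarily a faulty one. The pauses before the first run leave the state at $0$, and the final state is $0$. By Lemma \ref{l:error}(1), some step $\dec_i$ is made in a state with $m_i=0$. It is made at the site $\theta m$, where $w_i=0$. Hence $c_v(0)=0$.

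So only concatenations of pauses contribute. They stay at the site $0$, where $W=0$, and therefore $\langle\pi_0(Q)^n\delta_0,\delta_0\rangle=1$ for all $n\ge0$.

By Proposition \ref{p:radius}, the series $u_t=\sum_{n\ge0}t^n\pi_0(Q)^n\delta_0$ converges for $0<t<1$. It satisfies $\|u_t\|\ge\langle u_t,\delta_0\rangle=(1-t)^{-1}$ and $\pi_0(1-Q)u_t=\delta_0-(1-t)\pi_0(Q)u_t$. Thus
\[
\|\pi_0(1-Q)u_t\|\le(1-t)(1+\|Q\|_1)\,\|u_t\| .
\]
Now let $t\to1$.
\end{proof}

\subsection{Passing to the integer group ring}
The element $1-Q$ has infinite support. We remove this defect by multiplying it by a unit.

\begin{lemma}\label{l:finite}
From $\M$ one can compute a rational number $\eps\in(0,\eps_0]$ and an element $h\in\Z[\Delta]$ such that $h=U(1-Q)$ for some invertible $U\in\ell^1(\Delta,\C)$.
\end{lemma}

\begin{proof}
Put $B=\frac13(1-W)(s_1+s_2)$. Then $\|B\|_1\le2/3$, so $1-B$ is invertible, and $(1-B)J=\frac13(1-W)$.

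Let $P$ be the matrix over $\Q[\Delta]$, indexed by the vertices of $\M$, whose entries are the sums of $\eps^{-1}c_{\mathsf a}g_{\mathsf a}$ over the edges from one vertex to another. It does not depend on $\eps$. Let $\rho_\ell$ be the row of $P^\ell$ belonging to the start vertex, multiplied on the left by $1-B$. Then $\rho_{\ell+1}=\rho_\ell P$, and $(1-B)K$ is the entry of $\sum_{\ell\ge0}\eps^\ell\rho_\ell$ at the stop vertex.

By Theorem \ref{t:hall}, the left submodules generated by $\rho_0,\dots,\rho_\ell$ stabilise. So there are $k\ge1$ and $a_0,\dots,a_{k-1}\in\Q[\Delta]$ with $\rho_k=\sum_{j<k}a_j\rho_j$, and an exhaustive search finds them. Multiplying by powers of $P$ on the right, we get
\begin{equation}\label{e:recurrence}
\rho_\ell=\sum_{j<k}a_j\rho_{\ell-k+j}\qquad\text{for all }\ell\ge k.
\end{equation}
Now choose a rational $\eps\in(0,\eps_0]$ with $\eps\sum_j\|a_j\|_1<1$. (One fixed positive rational number below $\eps_0$ is built into the algorithm.) Then
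\[
D=1-\sum_{j<k}\eps^{k-j}a_j
\]
is invertible in $\ell^1(\Delta,\C)$. Expand $D\sum_\ell\eps^\ell\rho_\ell$ in powers of $\eps$. By \eqref{e:recurrence}, all terms of degree at least $k$ vanish. Hence
\[
D(1-B)(1-Q)=D\bigl(1-B-\tfrac13(1-W)\bigr)+D(1-B)K
\]
is a computable element of $\Q[\Delta]$. Multiplying it by a common denominator gives $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Take $\eps$, $h$ and $U$ from Lemma \ref{l:finite}, and put
\begin{equation}\label{e:f}
f_\M=h^*h+\varphi^2,\qquad\text{where }\varphi=5z-6+5z^{-1}=\varphi^*.
\end{equation}

Suppose that $\M$ halts, but that $f_\M$ is not invertible. By Theorem \ref{t:criteria} there are an irreducible unitary representation $\pi$ of $\Delta$ and a vector $\xi\ne0$ with $\pi(f_\M)\xi=0$. Then $\pi(h)\xi=\pi(\varphi)\xi=0$. By Schur's Lemma $\pi(z)$ is a scalar, and it must be one of the two values of $\chi$. By Proposition \ref{p:radius}, the operator $\pi(h)=\pi(U)(1-\pi(Q))$ is invertible. This is a contradiction.

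Suppose that $\M$ does not halt. Then $\pi_0(h)$ is not bounded from below, by Proposition \ref{p:nohalt}. Since $\pi_0(\varphi)=0$, the operator $\pi_0(f_\M)=\pi_0(h)^*\pi_0(h)$ is not invertible. So $f_\M$ is not invertible in $\ell^1(\Delta,\C)$.

Finally, let $\Gamma$ be any countable group containing $\Delta$, such as $\UT(n,\Z)$ with $n\ge5$. If $\M$ halts, then $f_\M$ is invertible in $\ell^1(\Gamma,\C)$. If it does not, then by Theorem \ref{t:criteria} convolution by $f_\M$ is not invertible on $\ell^2(\Delta,\C)$. It is then not invertible on $\ell^2(\Gamma,\C)$ either, as that space is a direct sum of copies of $\ell^2(\Delta,\C)$. The remaining assertions follow from Theorem \ref{t:minsky} and \eqref{e:certificate}.
\end{proof}

\section{Other groups and a connection to lattice operators}\label{s:applications}

\subsection{Other groups and other algebras}

\begin{corollary}\label{c:groups}
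Let $\Gamma$ be a finitely generated group with a finitely generated nilpotent subgroup $\Gamma'$ which maps onto $\Delta$. Given $f\in\Z[\Gamma]$, it is undecidable whether $\alpha_f$ is expansive. It is also undecidable whether $f$ is invertible in the universal $C^*$-algebra, in the reduced $C^*$-algebra, or in the von Neumann algebra of $\Gamma$.
\end{corollary}

\begin{proof}
The kernel $N$ of $\Gamma'\to\Delta$ is generated by finitely many elements $\nu_j$. Lift $h$ and $\varphi$ in \eqref{e:f} to $\tilde h,\tilde\varphi\in\Z[\Gamma']$, and put
\[
\tilde f=\tilde h^*\tilde h+\tilde\varphi^*\tilde\varphi+\sum\nolimits_j(1-\nu_j)^*(1-\nu_j).
\]
Let $\pi$ be an irreducible unitary representation of $\Gamma'$. A null vector of $\pi(\tilde f)$ is fixed by $N$. As $N$ is normal, the existence of a non-zero one forces $\pi$ to factor through $\Delta$. For representations which factor through $\Delta$ we have $\pi(\tilde f)=\pi(f_\M)$. By Theorem \ref{t:criteria}, $\tilde f$ is invertible in $\ell^1(\Gamma',\C)$ if and only if $\M$ halts.

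As in the last paragraph of Section \ref{s:proof}, $\tilde f$ is invertible in $\ell^1(\Gamma,\C)$ if $\M$ halts, and it is not invertible on $\ell^2(\Gamma,\C)$ otherwise. This covers all the algebras in the statement.
\end{proof}

The corollary applies to $\mathrm{SL}(n,\Z)$ for $n\ge5$, and to the free nilpotent groups of class at least $3$ and finite rank at least $5$. Finitely generated torsion-free nilpotent groups are finitely presented and residually finite-dimensional (cf.\ \cite[Section 5.5]{GSV2}). So $\Delta$ answers the question of Fritz, Netzer and Thom in the negative.

\subsection{Inverses and finite-dimensional representations}
By \cite[Section 5.5]{GSV2}, an element $f$ of $C^*(\Delta)$ is invertible if and only if the matrices $\pi(f)$, for $\pi$ irreducible and finite-dimensional, are invertible with uniformly bounded inverses. Since $z$ is a commutator, $\pi(z)$ is a root of unity for every such $\pi$. Hence $\pi(f_\M)$ is positive definite for \emph{every} machine. The whole difficulty lies in the uniform bound, and that bound cannot be predicted.

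\begin{corollary}
There is no computable function $C\colon\Z[\Delta]\to\{1,2,\dots\}$ such that $\|f^{-1}\|_{C^*(\Delta)}\le C(f)$ for all invertible $f$.
\end{corollary}

\begin{proof}
Suppose that $C$ exists, and let $f=f_\M$. Search in parallel for a $v$ as in \eqref{e:certificate}, and for a $u\in\Q[\Delta]$ with $C(f)\|fu\|_2<\|u\|_2$. If $f$ is invertible, only the first search succeeds. If it is not, then the self-adjoint operator $f$ is not bounded from below on $\ell^2(\Delta,\C)$, and only the second search succeeds. This would decide whether $\M$ halts.
\end{proof}

\subsection{Finite-range operators}
Let $\chi=(3+4i)/5$. Consider the operators on $\ell^2(\Z^3)$ of the form
\begin{equation}\label{e:lattice}
(Hu)(n)=\sum_{j\in S}V_j\bigl(\chi^{n_1},\chi^{n_2},\chi^{n_3},\chi^{n_1n_3},\chi^{n_2n_3}\bigr)\,u(n+j),
\end{equation}
where $S\subset\Z^3$ is finite and the $V_j$ are Laurent polynomials over $\Q(i)$.

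\begin{corollary}
No algorithm decides whether $0$ lies in the spectrum of a given non-negative operator of the form \eqref{e:lattice}.
\end{corollary}

\begin{proof}
Take the Fourier transform of \eqref{e:pi0} in $m_3$, and restrict the dual variable to the invariant set $\{n_3\theta:n_3\in\Z\}$. The resulting formulae define a unitary representation $\pi_1$ of $\Delta$ on $\ell^2(\Z^3)$. For $i=1,2$ we have $(\pi_1(y_i)u)(n)=u(n+e_i)$, and $(\pi_1(x_3)u)(n)=u(n-e_3)$. The elements $x_i,s_i,y_3,z$, with $i=1,2$, act as multiplication by $\chi^{n_i},\chi^{n_in_3},\chi^{n_3},\chi$. So $H=\pi_1(f_\M)$ is non-negative and has the form \eqref{e:lattice}. It is invertible if $\M$ halts.

Each $\gamma\in\Delta$ can be written as $z^ky_1^{m_1}y_2^{m_2}y_3^{m_3}\lambda$ with $\lambda\in\Lambda=\langle x_1,x_2,x_3,s_1,s_2\rangle$. The unit vectors $\xi_N=N^{-1/2}\sum_{l=1}^N\delta_{(0,0,l)}$ are asymptotically invariant under $\pi_1(\Lambda)$. Hence $\langle\pi_1(\gamma)\xi_N,\xi_N\rangle$ tends to $\chi^k$ if $m=0$, and to $0$ otherwise. This limit equals $\langle\pi_0(\gamma)\delta_0,\delta_0\rangle$. As $\delta_0$ is cyclic, $\pi_0$ is weakly contained in $\pi_1$. If $\M$ does not halt, then $0$ lies in the spectrum of $\pi_0(f_\M)$, and therefore in that of $H$.
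\end{proof}

\section{Examples and open problems}\label{s:examples}

\begin{example}
Let $\M$ have a start vertex with a loop labelled $\dec_1$ and an edge labelled $\zero_1$ to the stop vertex. The correct run is the single letter $\zero_1$, and
\[
K=(1-\eps w_1y_1^{-1})^{-1}\eps s_1 .
\]
The term $\eps s_1$ cancels part of the pause $\wait_1\fin$, and $\alpha_{f_\M}$ is expansive. If instead the only edge of $\M$ is a loop labelled $\inc_1$, then $K=0$ and $\pi_0(1-Q)\delta_0=0$. In this case $\alpha_{f_\M}$ is not expansive.
\end{example}

\begin{example}
Let $\M$ be a machine which searches for a contradiction in ZFC, and view $f_\M$ as an element of $\Z[\UT(5,\Z)]$. Then $\alpha_{f_\M}$ is non-expansive if and only if ZFC is consistent, and this equivalence is a theorem of ZFC. So, if ZFC is consistent, this action is non-expansive, but by G\"odel's second incompleteness theorem ZFC cannot prove it.
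\end{example}

Expansiveness of principal actions of $\UT(n,\Z)$ is decidable for $n=2$ and undecidable for $n\ge5$. We do not know the answer for $n=3$ or $n=4$, or for any group of class $2$ which is not virtually abelian. Our construction uses class $3$ in an essential way: the zero test $s_i$ has to move the error counter $m_3$, and that counter has to be visible to $x_3$.

The support of $f_\M$ grows with $\M$. We also do not know whether expansiveness can be undecidable for elements supported in one fixed finite subset of a nilpotent group.

\end{document}
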